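# Cosmological scalar and tensor perturbations with scalar fields: the gauge-independent content of the quadratic-order effective energy-momentum tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which part of the second-order effective energy-momentum tensor (2EMT) of scalar and tensor perturbations is independent of the gauge. For any gauge, wavelength, potential and number of canonical scalar fields, we decompose 2EMT exactly into a redefinition of the background and a gauge-invariant tensor. The latter is a free-field energy-momentum tensor plus one transverse total-derivative term. For single-field inflation we prove that this normal form is unique under redefinitions that are local in time. The expansion and shear of the background obey a balance law with a positive semidefinite source, which is also unique and has no scalar-tensor part. For Bunch-Davies amplitudes, the tensor part of this source is twice the scalar part at short wavelengths. At long wavelengths the scalar part is the larger once the slow-roll parameter $\epsilon$ has doubled since horizon exit.

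## I. INTRODUCTION

Linear perturbations act back on the homogeneous universe at second order. Set $8\pi G=1$, write $u=(g_{\mu\nu},\phi)$ and $\mathcal E_{\mu\nu}[u]=G_{\mu\nu}-T_{\mu\nu}$, and expand $u=u_0+u_1+u_2+\cdots$. The spatial average of the second-order Einstein equation is

$$
\mathcal L_{\mu\nu}[\langle u_2\rangle]=\tau_{\mu\nu},\qquad \tau_{\mu\nu}\equiv-\big\langle \mathcal E^{(2)}_{\mu\nu}[u_1]\big\rangle . \tag{1}
$$

Here $\mathcal L$ is the linearization of $\mathcal E$, and $\mathcal E^{(2)}$ is its quadratic part. The source $\tau_{\mu\nu}$ is 2EMT.

Mukhanov, Abramo and Brandenberger [1] studied 2EMT during inflation and noted that a gauge transformation shifts the background at second order. Unruh [2] and Ishibashi and Wald [3] argued that 2EMT nevertheless depends on the gauge. One response has been to compute the expansion measured by a specified observer instead [4,5].

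Another has been to evaluate 2EMT gauge by gauge. Cho, Gong and Oh [6] treated the scalar mode in the longitudinal, spatially flat and comoving gauges. Cho [7] added the tensor mode and obtained the scalar-only ($\mathcal S$), tensor-only ($\mathcal T$) and coupled ($\mathcal{ST}$) parts in the slow-roll regime. In that work $\mathcal S$ is strongest at short wavelengths, $\mathcal T$ and $\mathcal{ST}$ are strongest at long wavelengths, and $\mathcal{ST}$ is proposed as a driver of anisotropy. The gauge problem and the extension to several fields and to preheating were left open. The scalar part has since been computed in the uniform-density [8] and uniform-expansion [9] gauges, with different answers again.

Gauge-invariant forms are known for some pieces of the problem. For gravitons there is the Ford-Parker tensor, which Giovannini has compared with other proposals [10]. The work closest to ours is that of Castelló Gomar, Martín-Benito and Mena Marugán [11]. For one field and an isotropic background, they showed that a quadratic shift of the homogeneous variables turns the back-reaction in the Hamiltonian constraint into the Mukhanov-Sasaki Hamiltonian. The couplings of the linear modes to a homogeneous shear are contained in the cubic action of Ref. [12] and the Bianchi I quadratic action of Ref. [13].

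A gauge-invariant form does not by itself settle the problem, because any completely gauge-fixed 2EMT can be rewritten in invariant variables. One has to identify what all these expressions share and prove that no redefinition can alter it. We do this here. To our knowledge, the explicit decomposition of the full tensor for arbitrary gauge and field number is new, as are the two uniqueness results.

Sec. II fixes the linear theory. Sec. III states and proves the results and compares them with Refs. [6–8]. Sec. IV concludes.

## II. PERTURBATIONS AND LINEAR SOLUTIONS

### A. Perturbations

Consider canonical fields $\phi^I$ with an arbitrary smooth potential $V$ in a flat Friedmann universe with $H\neq0$. We use cosmic time and write $V_I=\partial V/\partial\phi^I$ and $\mathcal D=d/dt+3H$. The background equations are

$$
\dot H=-\tfrac12\dot\phi_0\cdot\dot\phi_0\equiv-\epsilon H^2,\qquad \mathcal DH=V,\qquad \mathcal D\dot\phi_0^I=-V_I . \tag{2}
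$$

They imply

$$
2H\dot c^I=-V_I-2Vc^I,\qquad c^I\equiv\dot\phi_0^I/2H . \tag{3}
$$

The first-order perturbations are smooth and have zero mean in a periodic box, and $\langle\ \rangle$ denotes the coordinate average. The spatial metric is $a^2[(1-2\psi)\delta_{ij}+2E_{,ij}+2h_{ij}]$, with $h_{ij}$ transverse and traceless. No condition is imposed on the scalar modes.

Every such perturbation is related to its spatially flat (SF) representative by

$$
u_1=u_1^{\rm SF}+\pounds_\xi u_0,\qquad \xi^t=-\psi/H,\qquad \xi^i=E_{,i}. \tag{4}
$$

The field perturbations in $u_1^{\rm SF}$ are the gauge-invariant Mukhanov-Sasaki variables $\chi^I=\delta\phi^I+\dot\phi_0^I\psi/H$.

### B. Linear solutions

In the SF gauge, write the lapse as $1+\alpha$. The shift is a gradient, so $B_{ij}\equiv\partial_jN^i=P_{ij}b$, where $b=\partial_iN^i$ and $P_{ij}=\partial_i\partial_j\Delta^{-1}$. The linear constraints are

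$$
2H\alpha=\dot\phi_0\cdot\chi,\qquad 2Hb=-\dot\phi_0\cdot\dot\chi-2V\alpha-V_I\chi^I .
$$

With Eq. (3), they become

$$
\alpha=c\cdot\chi,\qquad b=\mu-\dot\alpha,\qquad \mu\equiv2\dot c\cdot\chi=-\frac{V_I\chi^I+2V\alpha}{H}. \tag{5}
$$

The evolution equations are the standard ones [14],

$$
\mathcal D\dot\chi-a^{-2}\Delta\chi+m^2\chi=0,\qquad \mathcal D\dot h_{ij}-a^{-2}\Delta h_{ij}=0, \tag{6}
$$

$$
m^2_{IJ}=V_{IJ}+2c_IV_J+2V_Ic_J+4Vc_Ic_J . \tag{7}
$$

We work with arbitrary exact solutions of Eq. (6).

For one field with $\dot\phi_0\neq0$, the curvature perturbation $\zeta=-H\chi/\dot\phi_0$ satisfies

$$
\alpha=-\epsilon\zeta,\qquad \mu=-\dot\epsilon\zeta,\qquad \mathcal D(\epsilon\dot\zeta)=\epsilon a^{-2}\Delta\zeta . \tag{8}
$$

We also use $\delta=\epsilon-\dot\epsilon/(2H\epsilon)$ and the physical wavenumber $p=k/a$.

## III. SECOND-ORDER EFFECTIVE ENERGY-MOMENTUM TENSOR (2EMT)

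Collect the invariant variables in $q=(\chi^I,h_{ij})$, with $q\cdot q=\chi^I\chi^I+h_{ij}h_{ij}$. Define

$$
S_{ij}=a^{-2}\langle\partial_iq\cdot\partial_jq\rangle,\qquad S=S_{kk},\qquad 
W_{ij}=\big\langle\mu\,[(\delta_{ij}-P_{ij})\alpha-h_{ij}]\big\rangle . \tag{9}
$$

**Summary of result**

**1. Normal form.** In every gauge, and for any number of fields,

$$
\tau_{\mu\nu}=\Theta_{\mu\nu}+\mathcal L_{\mu\nu}[X], \tag{10}
$$

where $X$ is the homogeneous field given in Eq. (21), and

$$
\begin{aligned}
\Theta_{tt}&=\tfrac12\langle\dot q\cdot\dot q+\chi\cdot m^2\chi\rangle+\tfrac12S,\qquad\qquad
\Theta_{ti}=\langle\dot q\cdot\partial_iq\rangle,\\
\Theta^i{}_j&=S_{ij}+\tfrac12\delta_{ij}\big(\langle\dot q\cdot\dot q-\chi\cdot m^2\chi\rangle-S\big)+\mathcal DW_{ij}.
\end{aligned} \tag{11}
$$

Apart from $\mathcal DW_{ij}$, this is the energy-momentum tensor of free fields.

**2. Balance law.** The spatial components of Eq. (1) are equivalent to

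$$
\frac{d}{dt}\big(a^3\Pi_{ij}\big)=a^3S_{ij}, \tag{12}
$$

where $\Pi_{ij}$, defined in Eq. (23), is gauge invariant at second order. The source $S_{ij}$ is positive semidefinite and has no $\mathcal{ST}$ part.

The remaining results concern single-field inflation. The term "local" is defined in Sec. III C. It covers all five gauges of Refs. [6–9].

**3. Uniqueness of the normal form.** Let $\tilde\Theta=\Theta+\mathcal L[U]$ with $U$ local. Suppose that $\tilde\Theta$ shares two properties of $\Theta$:

(a) its energy density is the free-field one;

(b) its stress differs from the free-field stress only by products of two mode amplitudes and first time derivatives of such products, with coefficients independent of $p$.

Then $\tilde\Theta=\Theta$.

**4. Uniqueness of the source.** Suppose that in some local gauge $\tau^i{}_j=\tilde S_{ij}+\mathcal DZ_{ij}$, with $\tilde S_{ij}$ and $Z_{ij}$ local. Suppose also that $\tilde S_{ij}$ is a pure gradient term, that is, $p^2$ times products of two amplitudes with $p$-independent coefficients. Then $\tilde S_{ij}=S_{ij}$.

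### A. 2EMT in an arbitrary gauge

Take any configuration whose first-order part $u_1$ solves the linear equations, and call its second-order part $w$. By the definition of $\tau$,

$$
\langle\mathcal E\rangle=\mathcal L[\langle w\rangle]-\tau[u_1] \tag{13}
$$

through second order. Since $\mathcal E$ vanishes at orders zero and one, its second-order part is unchanged if we multiply it by $1+O(u_1)$, perturb the frame, or apply a diffeomorphism that differs from the identity at first order.

We evaluate Eq. (13) on the ADM configuration

$$
N=1+\alpha+n,\qquad \gamma_{ij}=a^2\big(e^{2h+2Y}\big)_{ij},\qquad \phi=\phi_0+\chi+f, \tag{14}
$$

with the first-order shift $N^i$. The triple $U=(n,Y_{ij},f^I)$ is homogeneous, of second order, and for now arbitrary. From here on $Y$ without indices denotes $Y_{kk}$. Note that $\sqrt\gamma=a^3e^Y$ is homogeneous.

Let $\perp$ denote the normal direction, so that $\phi_\perp=(\dot\phi-N^i\partial_i\phi)/N$. Let $F^i{}_j$ be the spatial projection of the trace-reversed $\mathcal E$. The exact ADM identities are

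$$
\begin{aligned}
\mathcal E_{\perp\perp}&=\tfrac12\big(R+K^2-K^i{}_jK^j{}_i-\phi_\perp\cdot\phi_\perp-D_i\phi\cdot D^i\phi\big)-V,\\
\mathcal E_{\perp i}&=D_jK^j{}_i-D_iK-\phi_\perp\cdot\partial_i\phi,\\
N\sqrt\gamma\,F^i{}_j&=(\partial_t-\pounds_{\vec N})(\sqrt\gamma K^i{}_j)
+\sqrt\gamma\,\big(NR^i{}_j-D^iD_jN-ND^i\phi\cdot D_j\phi-NV\delta^i_j\big),
\end{aligned} \tag{15}
$$

and $\mathcal E^i{}_j=F^i{}_j-\delta^i_j(F^k{}_k-\mathcal E_{\perp\perp})$. Their averages follow from four observations.

(i) Through second order,

$$
NK^i{}_j=H\delta_{ij}+\dot h_{ij}-B_{ij}+\dot Y_{ij}-N^l\partial_lh_{ij}+[h,B-\dot h]_{ij}.
$$

The Lie derivative in Eq. (15) is a divergence plus the commutator of $\sqrt\gamma K^i{}_j$ with $B$. Both commutators are antisymmetric at this order, so they drop out of the symmetric tensor $F$.

(ii) Integration by parts gives $\langle B_{ij}B_{ij}\rangle=\langle b^2\rangle$, $\langle B_{ij}\dot h_{ij}\rangle=0$ and $\langle N^l\partial_lq\rangle=-\langle bq\rangle$. Since $\sqrt\gamma$ is homogeneous,

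$$
\langle D_jK^j{}_i\rangle=-\tfrac12\langle K^{jl}\partial_i\gamma_{jl}\rangle=-\langle\dot h_{jl}\partial_ih_{jl}\rangle .
$$

(iii) For the same reason, $R_{ij}=\partial_l\Gamma^l_{ij}-\Gamma^l_{im}\Gamma^m_{jl}$, and

$$
\langle\Gamma^l_{im}\Gamma^m_{jl}\rangle=\langle\partial_ih_{lm}\partial_jh_{lm}-2\partial_mh_{il}\partial_mh_{jl}\rangle .
$$

Raising an index on the first-order term $-\Delta h_{ij}$ cancels the last piece. Hence $\langle R^i{}_j\rangle=-a^{-2}\langle\partial_ih_{lm}\partial_jh_{lm}\rangle$.

(iv) Both $\langle\alpha R^i{}_j\rangle$ and $\langle D^iD_jN\rangle$ equal $-a^{-2}\langle\alpha\Delta h_{ij}\rangle$, so they cancel.

Averaging $N^2\mathcal E_{\perp\perp}$, $\mathcal E_{\perp i}$ and $N\sqrt\gamma F^i{}_j/a^3$, we obtain

$$
\begin{aligned}
\langle\mathcal E_{\perp\perp}\rangle={}&2H\dot Y-2Vn-\dot\phi_0\cdot\dot f-V_If^I-\tfrac12S\\
&-\big\langle\tfrac12\dot q\cdot\dot q+2H\alpha b+V\alpha^2+2\alpha V_I\chi^I+\tfrac12V_{IJ}\chi^I\chi^J\big\rangle,\\[2pt]
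\langle\mathcal E_{\perp i}\rangle={}&-\langle\dot q\cdot\partial_iq\rangle,\\[2pt]
\langle F^i{}_j\rangle={}&\mathcal D\Big[\dot Y_{ij}+H(\langle\alpha^2\rangle-n)\delta_{ij}+\langle\alpha B_{ij}-\alpha\dot h_{ij}+bh_{ij}\rangle\Big]-S_{ij}\\
&+\delta_{ij}\Big[H\dot Y-Vn-V_If^I-\big\langle\alpha V_I\chi^I+\tfrac12V_{IJ}\chi^I\chi^J\big\rangle\Big].
\end{aligned} \tag{16}
$$

The terms linear in $U$ give the action of $\mathcal L$ on a homogeneous perturbation $\delta g_{tt}=-2n$, $\delta g_{ij}=2a^2Y_{ij}$, $\delta\phi=f$:

$$
\begin{gathered}
\mathcal L_{tt}=2H\dot Y-2Vn-\dot\phi_0\cdot\dot f-V_If^I,\qquad \mathcal L_{ti}=0,\qquad \mathcal L^i{}_j=\mathcal D\pi_{ij},\\
\pi_{ij}[U]\equiv\dot Y_{ij}-\delta_{ij}\big(\dot Y-2Hn+\dot\phi_0\cdot f\big).
\end{gathered} \tag{17}
$$

A homogeneous $\delta g_{ti}$ is a coordinate change and does not contribute.

We now choose

$$
n=\tfrac32\langle\alpha^2\rangle,\qquad Y_{ij}=\big\langle\alpha\,(h_{ij}+\tfrac12P_{ij}\alpha)\big\rangle,\qquad f^I=\langle\alpha\chi^I\rangle . \tag{18}
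$$

Then $Y=\frac12\langle\alpha^2\rangle$, and Eq. (5) gives the two identities

$$
\dot Y_{ij}+\langle\alpha B_{ij}-\alpha\dot h_{ij}+bh_{ij}\rangle=\langle\mu\,(h_{ij}+P_{ij}\alpha)\rangle\equiv M_{ij},
$$

$$
2H\dot Y-\dot\phi_0\cdot\dot f-2H\langle\alpha b\rangle=-H\langle\alpha\mu\rangle=\langle\alpha V_I\chi^I+2V\alpha^2\rangle .
$$

Using these and $\mathcal DH=V$, the potential terms in both $\langle\mathcal E_{\perp\perp}\rangle$ and $\langle F^i{}_j\rangle$ combine into

$$
-\big\langle2V\alpha^2+2\alpha V_I\chi^I+\tfrac12V_{IJ}\chi^I\chi^J\big\rangle=-\tfrac12\langle\chi\cdot m^2\chi\rangle .
$$

Therefore

$$
\langle\mathcal E_{\perp\perp}\rangle=-\Theta_{tt},\qquad 
\langle F^i{}_j\rangle=\mathcal DM_{ij}-S_{ij}-\tfrac12\delta_{ij}\langle\chi\cdot m^2\chi\rangle . \tag{19}
$$

Reversing the trace and noting that $W_{ij}=\delta_{ij}M_{kk}-M_{ij}$, we find $\langle\mathcal E_{\mu\nu}\rangle=-\Theta_{\mu\nu}$.

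The second-order part $w$ of this configuration has the averages

$$
\begin{gathered}
\langle w_{tt}\rangle=\langle a^2N^iN^i-4\alpha^2\rangle,\qquad \langle w_{ti}\rangle=0,\qquad \langle w^I\rangle=\langle\alpha\chi^I\rangle,\\
\langle w_{ij}\rangle=2a^2\big\langle h_{il}h_{lj}+\alpha h_{ij}+\tfrac12\alpha P_{ij}\alpha\big\rangle .
\end{gathered} \tag{20}
$$

Finally, act on the configuration with $e^{\pounds_\xi}$, as in Refs. [1,15]. Its first-order part becomes the general perturbation (4), and $\langle\mathcal E\rangle$ is unchanged. Its averaged second-order part becomes

$$
X=\big\langle w+\pounds_\xi u_1^{\rm SF}+\tfrac12\pounds_\xi^2u_0\big\rangle . \tag{21}
$$

Equation (13) now reads $-\Theta=\mathcal L[X]-\tau$, which proves Result 1. We never divided by $\dot\phi_0$, so the result also holds while the fields oscillate.

The Bianchi identity provides a check. On the same configuration, the average of $-\Box\phi_I+V_I$ is

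$$
J_I=\mathcal D\langle\mu\chi_I\rangle+\big\langle2V_I\alpha^2+2\alpha V_{IJ}\chi^J+\tfrac12V_{IJK}\chi^J\chi^K\big\rangle . \tag{22}
$$

We must have $\dot\Theta_{tt}+H(3\Theta_{tt}+\Theta^k{}_k)=\dot\phi_0\cdot J$. By Eqs. (5)–(7), both sides equal $2H\mathcal D\langle\alpha\mu\rangle+\frac12\langle\chi\cdot(dm^2/dt)\chi\rangle$.

### B. Balance law

By Result 1, Eq. (1) is $\mathcal L[\bar U]=\Theta$ with $\bar U=\langle u_2\rangle-X$. A gauge transformation with first- and second-order generators $\lambda_1$ and $\lambda_2$ sends

$$
\xi\to\xi+\lambda_1,\qquad u_2\to u_2+\pounds_{\lambda_1}u_1+\tfrac12\pounds_{\lambda_1}^2u_0+\pounds_{\lambda_2}u_0 .
$$

It therefore changes $\bar U$ only by $\pounds_\lambda u_0$, where $\lambda=\langle\lambda_2+\frac12[\lambda_1,\xi]\rangle$ is homogeneous. This change is $(n,Y_{ij},f)=(\dot\lambda^t,H\lambda^t\delta_{ij},\dot\phi_0\lambda^t)$, for which $\pi_{ij}=0$ by Eq. (2). Hence

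$$
\Pi_{ij}\equiv\pi_{ij}[\bar U]-W_{ij}-\tfrac12\delta_{ij}\langle q\cdot\dot q\rangle \tag{23}
$$

is gauge invariant. Equation (6) gives $\mathcal D\langle q\cdot\dot q\rangle=\langle\dot q\cdot\dot q-\chi\cdot m^2\chi\rangle-S$, so

$$
\Theta^i{}_j=S_{ij}+\mathcal D\big(W_{ij}+\tfrac12\delta_{ij}\langle q\cdot\dot q\rangle\big). \tag{24}
$$

Together with Eq. (17), this proves Result 2.

By observation (i), the traceless part $\Pi^{\rm TF}_{ij}$ is the averaged shear of the SF slices. For one field, $-\pi_{kk}[\bar U]/6$ is the correction to the background Hubble rate at fixed $\phi$.

If $\Pi_{ij}(t_0)=0$, then $\Pi_{ij}$ is positive semidefinite at later times. Consequently

$$
\Pi^{\rm TF}_{ij}\Pi^{\rm TF}_{ij}\le\tfrac23(\Pi_{kk})^2, \tag{25}
$$

with equality exactly when all excited wave vectors are collinear.

Equation (12) can also be integrated in terms of the linear modes $q=\sum_{\bf k}q_{\bf k}e^{i{\bf k\cdot x}}$. Let $\tilde q_{\bf k}=k\,\partial q_{\bf k}/\partial k$, taken at fixed data at $t_0$. It solves Eq. (6) with the source $-2p^2q_{\bf k}$. Thus $\mathcal D\,{\rm Re}(\dot q^*_{\bf k}\cdot\tilde q_{\bf k}-q^*_{\bf k}\cdot\dot{\tilde q}_{\bf k})=2p^2|q_{\bf k}|^2$, and

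$$
\Pi_{ij}(t)=\frac{a^3(t_0)}{a^3(t)}\Pi_{ij}(t_0)+\frac12\sum_{\bf k}\hat k_i\hat k_j\,{\rm Re}\big(\dot q^*_{\bf k}\cdot\tilde q_{\bf k}-q^*_{\bf k}\cdot\dot{\tilde q}_{\bf k}\big). \tag{26}
$$

The same Wronskian identity underlies the time delay in scattering theory [16].

### C. Uniqueness

We now take one field, with $H>0$, $0<\epsilon<1$ and a fixed sign of $\dot\phi_0$. Each pair $\pm\bf k$ carries six real amplitudes $q_A$, two scalar and four tensor.

A quantity is **local** if it is a sum over these pairs of quadratic forms in $(q_A,\dot q_A)$ whose coefficients are the same functions for all potentials. The coefficients may depend arbitrarily on $\hat{\bf k}$, and smoothly on $p>0$, $H$, $\epsilon$ and finitely many time derivatives of $\epsilon$. Arbitrary nonlocality in space is allowed.

A gauge is local if $\xi^t$ and $a\xi^i$ are linear in $(q_A,\dot q_A)$ with such coefficients. The components $(n,Y_{ij},f)$ of $X$ are then local. This includes the factor $p^{-2}$ of the longitudinal gauge and the factor $(p^2+3\epsilon H^2)^{-1}$ of the uniform-expansion gauge. It excludes integrals over the past history. Some such restriction is necessary, since otherwise the solution of Eq. (1) could itself be absorbed into the background.

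Results 3 and 4 concern identities valid for all backgrounds and all linear solutions. Any function $\epsilon(t)$ is realized by some potential: integrate $\dot H=-\epsilon H^2$ and $|\dot\phi_0|=\sqrt{2\epsilon}H$, and set $V=(3-\epsilon)H^2$. The normalization of $a$ is free. We may therefore fix $\hat{\bf k}$ and treat $p$, $H$, $\epsilon_i=d^i\epsilon/dt^i$, $q_A$ and $\dot q_A$ as independent variables.

Call a form **reduced** if it contains no Wronskian $q_A\dot q_B-\dot q_Aq_B$ of two scalar amplitudes or of two tensor amplitudes. Amplitudes of the same type obey the same equation, so deleting these Wronskians commutes with $d/dt$.

The first lemma excludes nonpolynomial dependence on $p$. Let $\mathcal P_s$ be the space of local forms whose coefficients are $p^s$ times polynomials in $p$.

**Lemma 1.** Let $j\in\{0,3\}$ and $s\in\{0,2\}$. If $Z$ is local and reduced, and $(d/dt+jH)Z\in\mathcal P_s$, then $Z\in\mathcal P_s$.

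*Proof.* Use the variables $(\zeta,\varpi=\epsilon\dot\zeta)$ for the scalar amplitudes and $(h,v=\dot h)$ for the tensor ones. This change preserves $\mathcal P_s$ and reduced forms. By Eqs. (6) and (8),

$$
\mathfrak D\equiv\frac d{dt}+jH=\sum_{i\ge0}\epsilon_{i+1}\frac{\partial}{\partial\epsilon_i}+\frac1\epsilon\,\varpi\cdot\partial_\zeta-\epsilon\,\big(H^2\partial_H+p^2\zeta\cdot\partial_\varpi\big)+\mathcal O-H\Lambda ,
$$

where

$$
\mathcal O=v\cdot\partial_h-p^2h\cdot\partial_v,\qquad \Lambda=p\partial_p+3\varpi\cdot\partial_\varpi+3v\cdot\partial_v-j .
$$

Each of these operators preserves $\mathcal P_s$. Write $\simeq$ for equality modulo $\mathcal P_s$.

We have $[\partial/\partial\epsilon_{i+1},\mathfrak D]=\partial/\partial\epsilon_i$, and $\partial Z/\partial\epsilon_i=0$ for large $i$. Descending induction gives $\partial Z/\partial\epsilon_i\simeq0$ for all $i\ge0$. Integrating from a reference value of the $\epsilon_i$, we may assume that $Z$ is independent of them.

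Now separate the powers of $\epsilon$ in $\mathfrak DZ\simeq0$.

- The power $\epsilon^{-1}$ gives $\varpi\cdot\partial_\zeta Z\simeq0$. Since $Z$ is reduced, all terms containing $\zeta$ are $\simeq0$.
- The power $\epsilon^{1}$ then gives $\partial_HZ\simeq0$ and $p^2\partial_\varpi Z\simeq0$.
- The power $\epsilon^{0}$ gives $(\mathcal O-H\Lambda)Z\simeq0$. Differentiating with respect to $H$ shows that $\Lambda Z\simeq0$ and $\mathcal OZ\simeq0$ separately.

The relation $\mathcal OZ\simeq0$ removes the $\varpi h$ and $hv$ terms. It also gives $C_{hh}\simeq p^2C_{vv}$ for the coefficients of $hh$ and $vv$. The relation $\Lambda Z\simeq0$ gives $p\partial_pC_{hh}\simeq jC_{hh}$ and $p\partial_p(p^2C_{vv})\simeq(j-4)p^2C_{vv}$. Hence $C_{hh}\simeq p^2C_{vv}\simeq0$.

Only the $\varpi\varpi$, $\varpi v$ and $vv$ terms remain. Each of their coefficients obeys $p^2C\simeq0$ and $p\partial_pC\simeq(j-6)C$. The first relation says that $C\simeq C_1p^{s-1}+C_2p^{s-2}$. Both exponents exceed $j-6$, so the second forces $C\simeq0$. ∎

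The second lemma controls the highest power of $p$. Assign weight 1 to $p$ and $\dot q_A$, and weight 0 to $q_A$ and to background quantities. If negative powers of $p$ are allowed, every form is a combination of the **steady** forms

$$
e=\dot q_A\dot q_B+p^2q_Aq_B,\qquad \tilde e=p\,(q_A\dot q_B-\dot q_Aq_B),
$$

and the **oscillating** forms

$$
o=\dot q_A\dot q_B-p^2q_Aq_B,\qquad \tilde o=p\,(q_A\dot q_B+\dot q_Aq_B).
$$

**Lemma 2.**

(i) Let $Z\in\mathcal P_0$ have highest weight $\nu$, and suppose that $(d/dt+jH)Z$ has no term of weight $\nu+1$. Then the weight-$\nu$ part of $Z$ is steady. If $g$ is one of its coefficients, the corresponding steady coefficient of weight $\nu$ in $(d/dt+jH)Z$ is

$$
\dot g-(\nu+2-j)Hg . \tag{27}
$$

(ii) Let $g$ be a $p$-independent local coefficient. If $\dot g=0$, then $g$ is constant. If $\dot g-\ell Hg=C\kappa$, where $\ell\ne0$ and $C$ are constants and $\kappa$ is $1$ or $(3-\epsilon)/2\epsilon$, then $g=0$.

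*Proof.* (i) The part of $d/dt$ that raises the weight is $q\to\dot q$, $\dot q\to-p^2q$. It annihilates $e$ and $\tilde e$, and sends $o\to-2p\tilde o$ and $\tilde o\to2po$. Its kernel therefore consists of the steady forms, and its image is oscillating.

The weight-preserving part differentiates $g$ and sends $p\to-Hp$, $\dot q\to-3H\dot q$. It maps $e\to-4He-2Ho$ and $\tilde e\to-4H\tilde e$. The mass term lowers the weight. Applying these rules to $gp^{\nu-2}e$ and $gp^{\nu-2}\tilde e$ gives Eq. (27).

(ii) If $\epsilon_i$ were the highest derivative occurring in $g$, then $\dot g$ would contain $\epsilon_{i+1}$ with nothing to cancel it. So $g=g(H)$ and $\dot g=-\epsilon H^2\,dg/dH$. In either equation, the term linear in $\epsilon$ shows that $g$ is constant. In the second equation, the $\epsilon^0$ term then makes $\ell Hg$ independent of $H$, so $g=0$. ∎

*Proof of Result 3.* Subtracting the homogeneous time shift with $\lambda^t=f/\dot\phi_0$ sets $f=0$. This keeps $U$ local and does not change $\mathcal L[U]$.

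Condition (a) says that $\mathcal L_{tt}[U]=0$, so $n=H\dot Y/V$. Equation (17) then gives $\pi_{kk}=2\epsilon\dot Y/(3-\epsilon)$ and $\pi_{ij}^{\rm TF}=\dot Y_{ij}^{\rm TF}$. Each of the pairs $(y,Z)=(Y,\pi_{kk})$ and $(Y^{\rm TF}_{ij},\pi^{\rm TF}_{ij})$ thus obeys

$$
\dot y=\kappa Z,\qquad \mathcal DZ=\mathcal R, \tag{28}
$$

where $\kappa$ is as in Lemma 2 and $\mathcal R$ is the corresponding component of $\tilde\Theta^i{}_j-\Theta^i{}_j$.

By (b), $\mathcal R$ is reduced, lies in $\mathcal P_0$, and has weight at most 1. Its weight-1 part is oscillating. We may take $y$ and $Z$ reduced without changing $\mathcal R$. Lemma 1 gives $Z\in\mathcal P_0$, and then $y\in\mathcal P_0$.

If $Z$ had highest weight $\nu\ge2$, its leading coefficients would obey $\dot g-(\nu-1)Hg=0$ and would vanish. So $Z$ has weight at most 1. By Lemma 2, its weight-1 part is steady, with constant coefficients $C$.

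If $y$ had highest weight $\nu\ge1$, its leading coefficients would obey $\dot g-(\nu+2)Hg=C\kappa$, with $C=0$ for $\nu\geq2$. They would again vanish. Hence $y=g_{AB}q_Aq_B$ with $p$-independent coefficients.

The weight-1 part of $\dot y$ is now $g_{AB}\,d(q_Aq_B)/dt$, which is oscillating, whereas that of $\kappa Z$ is steady. Both must vanish. Therefore $y=0$, $Z=0$ and $\mathcal R=0$. ∎

*Proof of Result 4.* By Eqs. (10), (17) and (24), each component of $\tilde S_{ij}-S_{ij}$ equals $\mathcal DZ$ for some local $Z$, which we may take reduced. This component lies in $\mathcal P_2$ and has weight 2. Lemma 1 gives $Z\in\mathcal P_2$.

Suppose that $Z\neq0$. Its highest weight is $\nu\ge2$, and its leading part is steady by Lemma 2. If $\nu=2$, that part is $p^2g_{AB}q_Aq_B$, which is not steady. If $\nu\ge3$, its coefficients obey $\dot g-(\nu-1)Hg=0$ and vanish. Both cases are contradictory, so $Z=0$. ∎

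It follows that **none of the three parts of 2EMT vanishes identically in any local gauge**. Removing $\mathcal S$ or $\mathcal T$ would contradict Result 4. Removing $\mathcal{ST}$ would produce a second tensor satisfying (a) and (b), contradicting Result 3.

### D. Scalar-only ($\mathcal S$)

Equation (21) explains the inverse powers of $\epsilon$ in the comoving gauge, a feature left open in Ref. [7].

Take $\xi=T\partial_t$ and $p\gg H$. In the comoving gauge $T=-\chi/\dot\phi_0$, and in the uniform-density gauge $T\approx\dot\chi/(3H\dot\phi_0)$. Up to a homogeneous time shift, the terms of $X$ with the highest weight are

$$
n=\tfrac12\langle\dot T^2\rangle,\qquad Y_{ij}=-\tfrac12a^{-2}\langle\partial_iT\partial_jT\rangle .
$$

Let $x$ be the period average of $\langle\dot T^2\rangle$. By Eq. (17), $\mathcal L[X]$ contributes the energy density $-H\dot x-Vx$ and the pressure $\frac13\mathcal D^2x$. Let $\rho_\chi\propto a^{-4}$ be the period average of $\langle\dot\chi^2\rangle$. Then

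$$
\tau_{tt}^{\rm CM}\approx\rho_\chi+\frac{1+\epsilon-2\delta}{2\epsilon}\rho_\chi,\qquad 
\tau_{tt}^{\rm UD}\approx\frac{3-\epsilon-2\delta}{18\epsilon}\frac{p^2}{H^2}\rho_\chi . \tag{29}
$$

The second expression reproduces Eq. (56) of Ref. [8]. The leading ratios of pressure to density are $1/3$ and $1$, also as found there. In both gauges the enhancement lies entirely in $\mathcal L[X]$.

### E. Tensor-only ($\mathcal T$)

Here $W_{ij}=0$, and $\Theta$ is the Ford-Parker tensor [10]. The only component of $X$ is $Y_{ij}=\langle h_{il}h_{lj}\rangle$. Equations (6), (10) and (17) give

$$
\begin{aligned}
\tau_{tt}&=\big\langle\tfrac12\dot h_{lm}^2+\tfrac12a^{-2}(\nabla h_{lm})^2+4Hh_{lm}\dot h_{lm}\big\rangle,\\
\tau^i{}_j&=\Big\langle2\dot h_{il}\dot h_{lj}+a^{-2}\big(\partial_ih_{lm}\partial_jh_{lm}-2\nabla h_{il}\cdot\nabla h_{lj}\big)+\tfrac32\delta_{ij}\big[a^{-2}(\nabla h_{lm})^2-\dot h_{lm}^2\big]\Big\rangle ,
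\end{aligned} \tag{30}
$$

in agreement with the expressions in Ref. [7].

### F. Scalar-tensor coupled ($\mathcal{ST}$)

The invariant coupled term is $\Theta^{\mathcal{ST}\,i}{}_j=-\mathcal D\langle\mu h_{ij}\rangle$. For one field it equals $\mathcal D(\dot\epsilon\langle\zeta h_{ij}\rangle)$, which vanishes in power-law inflation. In an arbitrary gauge, Eq. (21) gives

$$
\tau^{\mathcal{ST}\,i}{}_j=\mathcal D\Big[-\langle\mu h_{ij}\rangle+\frac d{dt}\Big\langle(\alpha-2\psi-\Delta E)h_{ij}-\frac\psi H\dot h_{ij}\Big\rangle\Big]. \tag{31}
$$

To compare with Ref. [7], take one field and use conformal time, with $\mathcal H=a'/a$. Let $\Psi$ be the Bardeen potential and $Q=(\Psi-\psi)/\mathcal H$. Since $\alpha=2\Psi+(\Psi/\mathcal H)'$ and $ab=-\Delta\Psi/\mathcal H$, Eq. (31) becomes

$$
\tau_{ij}^{\mathcal{ST}}=\frac1{a^2}\Big\{a^2\Big\langle2\Psi h_{ij}'-2\Psi'h_{ij}+\big[Q(h'_{ij}+2\mathcal Hh_{ij})-h_{ij}\Delta E\big]'\Big\rangle\Big\}' . \tag{32}
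$$

Expanding this reproduces the general formula of Ref. [7], apart from two printed coefficients. We find $8\mathcal H\Psi'$ in place of $4\mathcal H\Psi'$, and $6\mathcal HV_0$ in place of $3\mathcal HV_0$.

Both coefficients can be checked independently. For constant $h_{ij}$ and vanishing gradients, the metric is of Bianchi type I, and $\frac12\ln(1-2\psi+2h)$ contains the term $2\psi h$. Thus $\tau^{\mathcal{ST}}_{ij}=-2h_{ij}(\psi''+2\mathcal H\psi')$, as Eq. (32) requires.

Result 2 shows that $\mathcal{ST}$ does not source the averaged shear of the SF slices. The same holds for the volume-averaged shear in every scalar gauge. To see this, average the last line of Eq. (15) with $F=0$. Among the terms that source $\partial_t\langle\sqrt\gamma K^i{}_j\rangle$, those linear in $u_2$ contribute only to the trace. The quadratic terms can be evaluated for one pair $\pm\bf k$ at a time.

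Take $\bf k$ along $x^3$. The coupled terms have helicity $\pm2$, so they lie in the traceless block with $i,j\in\{1,2\}$. The spatial metric is block diagonal and the shift is along $x^3$. In this block the equation is exactly

$$
\partial_t(\sqrt\gamma K^i{}_j)=\partial_3\Big[\sqrt\gamma\,\big(N^3K^i{}_j+\tfrac12N\gamma^{33}\gamma^{il}\partial_3\gamma_{lj}\big)\Big]+N\sqrt\gamma\,V\delta^i_j , \tag{33}
$$

where $N^3$ is the shift component. The traceless part of the right-hand side averages to zero, which proves the claim. This is the familiar $SL(2,\mathbb R)$ conservation law for two commuting Killing vectors [17].

The only remaining role of $\mathcal{ST}$ is in the relation $\dot Y^{\rm TF}_{ij}[\bar U]=\Pi^{\rm TF}_{ij}+W^{\rm TF}_{ij}$ between the shear and the redefined background metric.

### G. Relative strength of the three parts

By Result 4, $S_{ij}$ provides a comparison that is the same in all local gauges. For one field and one wavenumber,

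$$
S^{\mathcal S}:S^{\mathcal T}:S^{\mathcal{ST}}=1:\frac{r}{8\epsilon}:0,\qquad r\equiv\frac{4\langle h_{ij}h_{ij}\rangle}{\langle\zeta^2\rangle}. \tag{34}
$$

This is exact, with $r$ the instantaneous tensor-to-scalar ratio.

For constant $\epsilon$, Eqs. (3) and (7) give $\mu=m^2=0$. Then $\Theta$ describes exactly three free massless fields, and Bunch-Davies amplitudes give the ratio $1:2:0$ at all wavelengths.

#### 1. Long-wavelength limit

For Bunch-Davies amplitudes at leading slow-roll order, $r=16\epsilon_*$, where $\epsilon_*$ is the value at horizon exit. Hence $S^{\mathcal T}/S^{\mathcal S}=2\epsilon_*/\epsilon(t)$, and the scalar part is the larger when $\epsilon>2\epsilon_*$.

The tensor $\Theta$ also contains terms that survive when $p\to0$ with $\dot\zeta=\dot h_{ij}=0$. Using $\chi^2=2\epsilon\zeta^2$ and $m^2\chi=-\mathcal D\dot\chi$, these are

$$
\begin{aligned}
\Theta_{tt}&=H\big(\epsilon\dot\delta-\tfrac12\epsilon\dot\epsilon-\tfrac32\dot\epsilon\big)\langle\zeta^2\rangle,\\
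\Theta^i{}_j&=\mathcal D\Big[\dot\epsilon\,\big\langle(\tfrac12+\epsilon)\zeta^2\delta_{ij}-\epsilon\,\zeta P_{ij}\zeta+\zeta h_{ij}\big\rangle\Big].
\end{aligned}
$$

Substitution in Eq. (17) shows that they equal $\mathcal L[U]$, with $f=0$ and

$$
n=\frac{3\dot\epsilon+2\dot\delta}{4H}\langle\zeta^2\rangle,\qquad 
Y_{ij}=\Big\langle\frac{\epsilon+\delta}{2}\zeta^2\delta_{ij}-\frac{\epsilon^2}{2}\zeta P_{ij}\zeta+\epsilon\,\zeta h_{ij}\Big\rangle . \tag{35}
$$

For frozen modes, therefore, every term not suppressed by gradients is a local redefinition of the background. This agrees with Refs. [2,4] for the scalar part, and it includes the coupled part.

#### 2. Short-wavelength limit

For $p\gg H$, the mass term and $\mathcal DW_{ij}$ are subleading. The period average of $\Theta$ is Isaacson's radiation tensor [18], with the scalar mode as a third polarization. Bunch-Davies amplitudes give the ratio $1:2:0$ for any inflationary potential.

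## IV. CONCLUSIONS

We have obtained 2EMT in closed form for every gauge, without a slow-roll or wavelength expansion. The result holds for any number of canonical fields and through field oscillations. All gauge dependence resides in the background shift $X$, so a new gauge requires only its generator $\xi$.

For single-field inflation we have also shown what the gauge-fixed tensors have in common. They share exactly one free-field normal form and exactly one pure-gradient source, and none of their three parts can be removed by a local choice of gauge.

Measured by this source, the ordering differs from the gauge-fixed power counting of Ref. [7]. For Bunch-Davies amplitudes, the tensor part is the larger at short wavelengths, and the scalar part overtakes it at long wavelengths if $\epsilon$ grows by more than a factor of two. The coupled part sources no volume-averaged shear at any wavelength.

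The results are classical and of second order in the perturbations. Uniqueness has been proved for one field and for redefinitions local in time. The tensor $\Theta$ exchanges energy with the background fields through Eq. (22), and converting $\bar U$ into a measurement still requires a choice of observer. Uniqueness for several fields and the renormalization of $\Theta$ in a quantum state remain open.
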